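# Best Gaussian approximation of the hydrogen atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the strong asymptotics of the Rayleigh–Ritz error for the hydrogen atom in an optimally chosen basis of $n$ concentric Gaussians. If $\mathcal E_n$ is the lowest energy attainable with such a basis, then
$$\lim_{n\to\infty}n^{-2}e^{\pi\sqrt{6n}}\left(\mathcal E_n+\tfrac12\right)=1536\sqrt2\,\pi e^{-3}.$$
Corresponding limits are proved for every angular momentum and for the least squares problem.

## 1. Introduction

Let $\Sigma_n$ be the set of exponential sums
$$S(x)=\sum_jp_j(x)e^{-a_jx},\qquad \operatorname{Re}a_j>0,\quad \sum_j(1+\deg p_j)\le n,$$
with complex polynomials $p_j$. Let $\Sigma_n^+$ be the subset in which all $a_j$ and $p_j$ are positive numbers. Consider the Hamiltonian $H=-\frac12\nabla^2-Z/|\mathbf x|$, $Z>0$, in $\mathbb R^3$, and a homogeneous harmonic polynomial $Y\ne0$ of degree $l$. The lowest eigenvalue of $H$ with angular momentum $l$ is $e_l=-Z^2/(2(l+1)^2)$. We define the *minimal relative energy error* by
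$$E_n(l):=\frac1{|e_l|}\inf\left\{\frac{\langle H\psi,\psi\rangle}{\langle\psi,\psi\rangle}-e_l\ :\ \psi=Y(\mathbf x)S(|\mathbf x|^2),\ 0\neq S\in\Sigma_n\right\}.\tag{1.1}$$

Put $d:=2l+3$, and let $\|\cdot\|$ be the norm of $L^2((0,\infty),r^{d-1}dr)$. A dilation and an integration by parts remove $Z$ from the problem and give
$$E_n(l)=\inf\left\{\|\varphi'+\varphi\|^2/\|\varphi\|^2\ :\ \varphi(r)=S(r^2),\ 0\ne S\in\Sigma_n\right\}.\tag{1.2}$$
The exact radial function is now $e^{-r}$, whose cusp at the nucleus no Gaussian can reproduce.

Gaussians have been the standard basis of quantum chemistry since the work of Boys [Bo], and (1.1) is the model problem for their convergence. Optimized exponents for small $n$ were tabulated by Huzinaga [Hu]. The principal contributions on the behavior for large $n$ are the following.

- Klopper and Kutzelnigg [KK] observed numerically an error of the form $e^{-c\sqrt n}$.
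- Kutzelnigg [Ku] analyzed *even-tempered* bases, whose exponents form a geometric progression, and obtained the rate $e^{-\pi\sqrt{3n}}$ up to a power of $n$.
- Braess [Br] proved upper bounds $e^{-c\sqrt n}$ for the approximation of the wave function, using rational approximation.
- Bachmayr, Chen, and Schneider [BCS] proved such bounds for even-tempered bases.

These results are numerical or are estimates from above. To our knowledge, not even the constant in the exponent has been established for optimal bases. Here we determine that constant, the power of $n$, and the coefficient.

Our model is Stahl's theorem [St1, St2] that the best uniform rational approximation of $x^\alpha$ on $[0,1]$ has error asymptotic to $4^{1+\alpha}|\sin\pi\alpha|e^{-2\pi\sqrt{\alpha n}}$. Stahl rescales the variable, transforms the error function, and compares its logarithm with a Green potential whose support has a free endpoint. The coefficient is then read off from the total mass, computed up to $o(\sqrt n)$. We apply this idea to the dual extremal function of (1.2).

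Several auxiliary devices also come from elsewhere. Squared Blaschke products as test functions and the removal of double nodes are familiar from optimal quadrature (cf. [An]). Free endpoints and the discretization of potentials are treated in [ST]. The advantage of a linearly decreasing node density over a constant one is explained in [TNW].

## 2. The results

**Theorem 1.** *For each $l\ge0$, with $d=2l+3$,*
$$E_n(l)=\frac{4\pi}{d!}\left(\frac{4\sqrt2}{e}\right)^d(2dn)^{l+2}\,e^{-\pi\sqrt{2dn}}\,(1+o(1))\quad\text{as }n\to\infty.\tag{2.1}$$
*The same holds if $\Sigma_n$ is replaced by $\Sigma_n^+$ in (1.1).*

*Remarks.* (1) For $l=0$ and $Z=1$ the absolute error is
$$\mathcal E_n+\tfrac12\sim1536\sqrt2\,\pi e^{-3}\,n^2e^{-\pi\sqrt{6n}},\qquad 1536\sqrt2\,\pi e^{-3}\approx339.8.\tag{2.2}$$
The energies $-0.42441$ and $-0.49981$ of [Hu] for $n=1$ and $n=5$ have errors of about one half and two thirds of the right-hand side.

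(2) Complex exponents, coefficients of varying sign, and factors $r^{2k}$ bring no asymptotic gain. Gaussians with different centers are not covered by the theorem.

The analytic core of Theorem 1 is a least squares problem. Let $\nu>1$ and $\beta\in\mathbb R$ satisfy $\kappa:=\nu-2\beta>0$, and put
$$f(x):=\int_0^\infty e^{-ax}a^{\beta-1}e^{-1/(4a)}\,da,\qquad\|h\|_\nu^2:=\int_0^\infty|h|^2x^{\nu-1}dx,\qquad\delta_n:=\inf_{S\in\Sigma_n}\|f-S\|_\nu^2 .$$
For $\beta=-\frac12$ we have $f=2\sqrt\pi e^{-\sqrt x}$, and for $\beta=\frac12$ we have $f=\sqrt{\pi/x}\,e^{-\sqrt x}$.

**Theorem 2.** *As $n\to\infty$,*
$$\delta_n\sim\frac{4\pi^2}{\kappa}\,8^\kappa e^{1-\nu-\kappa}(4\kappa n)^{(\nu+\kappa)/2}e^{-2\pi\sqrt{\kappa n}},\tag{2.3}$$
*and the same holds with $\Sigma_n^+$ in place of $\Sigma_n$.*

The case $\nu=\frac32$, $\beta=-\frac12$ is the fit of a $1s$ Slater orbital by $n$ Gaussians, known as STO-$n$G. Its squared relative error is therefore asymptotic to $10240\sqrt2\,\pi e^{-3}n^2e^{-\pi\sqrt{10n}}$.

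**Theorem 3.** *Let $S_n\in\Sigma_n$ have positive exponents $a_1,\dots,a_n$, which may depend on $n$.*

(a) *If $\|f-S_n\|_\nu^2=O(\delta_n)$, then the normalized counting measures of the points $\sqrt\kappa\,(\log a_j)/(2\pi\sqrt n)$ converge weakly to $2(1-t)\,dt$ on $[0,1]$.*

(b) *If the $a_j$ form a geometric progression, then $\|f-S_n\|_\nu^2\ge e^{-(\pi+o(1))\sqrt{2\kappa n}}$.*

*Both statements also hold for the quotient in (1.2), with $\kappa=d/2$ and $E_n(l)$ in place of $\delta_n$.*

Thus Kutzelnigg's exponent $\pi\sqrt{3n}$ cannot be improved within even-tempered bases. For the same accuracy such a basis needs asymptotically at least twice as many functions as an optimal one.

## 3. Transformation of the problem and a Green potential

For a large parameter $X$ we set
$$T:=\frac{\pi X}\kappa,\quad R:=X^{2/3},\quad b:=\log X,\quad p:=\frac{\nu-1}2,\quad L(u):=X-\frac{\kappa u}\pi,$$
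$$J:=[2R,T-2R],\quad J':=[R,T-R],\quad\varepsilon:=(4X)^{\kappa/2}e^{-\pi X/2},\quad\Delta:=4\pi T\varepsilon^2 .$$
Positive constants $c,C$ are independent of $X$, and all $o$-terms are uniform as $X\to\infty$. A quantity is *negligible* if it is $O(X^{-k})$ for every $k$. We shall often use that
$$L(u)\ge cR\quad\text{and}\quad L(v)=(1+o(1))L(u)\qquad\text{for }u\in J',\ |v-u|\le\sqrt R.\tag{3.1}$$

The substitution $z=e^w/(4X)$, $w=u+iy$, maps the strip $D:=\{|y|<\pi/2\}$ onto the right half-plane. To a function $\phi$ on $(0,\infty)$ we assign
$$F(w):=z^{\nu/2}\int_0^\infty\phi(x)e^{-zx}dx .$$
Let $\|\cdot\|_\nu^*$ be the norm dual to $\|\cdot\|_\nu$ under the pairing $\int h\phi\,dx$, and let $c_\nu:=\int_0^\infty\tau^{\nu-2}e^{-2\tau}d\tau$. For $k\in\{-1,0,1\}$ with $\nu+k>1$, Plancherel's theorem gives
$$(\|\phi\|_{\nu+k}^*)^2=\int_0^\infty|\phi|^2x^{1-\nu-k}dx=\frac1{2\pi c_{\nu+k}}\iint_D|F|^2|z|^k(\cos y)^{\nu+k-2}\,du\,dy.\tag{3.2}$$
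Conversely, every analytic $F$ for which the last integral is finite with $k=0$ arises from some $\phi$. This is the Paley–Wiener theorem for Bergman spaces [DGM].

Since $\kappa>0$, Minkowski's inequality shows that the integral defining $f$ converges absolutely in $\|\cdot\|_\nu$ and in $\|\cdot\|_{\nu+1}$. By Fubini's theorem,
$$\int_0^\infty f\phi\,dx=\varepsilon\int_{\mathbb R}F\mu\,du,\qquad\mu(u):=\exp\left(\tfrac\pi2L(u)-Xe^{-u}\right).\tag{3.3}$$
If $F$ vanishes at the points corresponding to the exponents of $S\in\Sigma_n$, with their multiplicities, then $\int S\phi\,dx=0$.

The Green function of $D$ with pole at $0$ is
$$g(w):=\log|\coth(w/2)|=\operatorname{artanh}(\cos y/\cosh u),\qquad\int_{\mathbb R}g(u)\,du=\frac{\pi^2}2.$$

**Lemma 1.** *Let $\xi_0(u):=\sqrt{1-e^{-2u}}$ for $u\geq0$ and $\xi_0(u):=0$ for $u<0$. Then*
$$\tfrac1\pi(g*\xi_0)(u)\ge\tfrac\pi2-e^{-u}\quad\text{on }\mathbb R,$$
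*with equality for $u\ge0$. Moreover, $\int_0^\infty(1-\xi_0)\,du=1-\log2$.*

*Proof.* With $t=e^{-u}$, the left-hand side is
$$I(t)=\frac1\pi\int_0^1\log\left|\frac{t+\tau}{t-\tau}\right|\frac{\sqrt{1-\tau^2}}\tau\,d\tau .$$
We have $I(0+)=\pi/2$ and
$$I'(t)=-\frac1{\pi t}\,\mathrm{p.v.}\!\int_{-1}^1\frac{\sqrt{1-\tau^2}}{t-\tau}\,d\tau=-1+\frac{\sqrt{(t^2-1)_+}}t .$$
This proves the first assertion. The second follows from the substitution $u=\log\cosh s$. ∎

Let $\eta$ equal $b^2$ on $[0,2R]\cup[T-2R,T+R]$, vanish on $[3R,T-3R]$, and be linear on the two remaining intervals. Define
$$\xi(u):=\left(X\xi_0(u)-\frac{\kappa u}\pi\right)_++\frac{2p}\pi\log\max(L(u),1)+\eta(u)\quad\text{on }[0,T+R],$$
and $\xi:=0$ elsewhere. Our comparison potential is $U:=\frac1{2\pi}\,g*\xi$.

**Lemma 2.** *We have*
$$\frac\pi2\int\xi\,du=\frac\pi4XT-\frac\pi2(1-\log2)X+pT(\log X-1)+o(X),\tag{3.4}$$
$$2U\ge\log\mu+p\log L-o(1)\quad\text{on }J,\tag{3.5}$$
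$$2U\ge\log\mu+cb^2\quad\text{on }[-1,T+R]\setminus J.\tag{3.6}$$

*Proof.* Formula (3.4) follows from Lemma 1, the identity $\int_0^T\log L\,du=T(\log X-1)$, and $\int\eta=O(Rb^2)=o(X)$.

On all of $\mathbb R$, the first summand of $\xi$ is at least $X\xi_0-\kappa u_+/\pi$. Also $g*u_+\le\frac{\pi^2}2u_++Ce^{-|u|}$. By Lemma 1, this summand contributes at least $\log\mu-Ce^{-|u|}$ to $2U$ for $u\ge-1$. The other two summands are nonnegative. By (3.1), the second contributes $p\log L+o(1)$ on $J$. The third contributes at least $cb^2$ on the set in (3.6). ∎

For large $n$ we choose $X$, by continuity, so that
$$\int\xi\,du=2\pi n.\tag{3.7}$$
Then (3.4) gives
$$2\pi\sqrt{\kappa n}=\pi X+(\nu-1)(\log X-1)-\kappa(1-\log2)+o(1).$$
Inserting this into the definition of $\Delta$, we obtain
$$\Delta\sim\frac{4\pi^2}{\kappa}\,8^\kappa e^{1-\nu-\kappa}(4\kappa n)^{(\nu+\kappa)/2}e^{-2\pi\sqrt{\kappa n}}.\tag{3.8}$$
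Relation (3.7) is assumed from now on, except in Lemma 5 and the proof of Theorem 3(b).

## 4. The upper estimate

Write $\|h\|_\circ^2:=\|h\|_\nu^2+\|h\|_{\nu+1}^2$.

**Proposition 1.** *There is $S\in\Sigma_n^+$ with $\|f-S\|_\circ^2\le(1+o(1))\Delta$.*

We first show that double exponents may be used free of charge.

**Lemma 3.** *Let $a_1,\dots,a_n>0$ be distinct, and let $\mathcal V$ be the real span of the $2n$ functions $e^{-a_jx}$, $xe^{-a_jx}$. Then*
$$\inf_{S\in\Sigma_n^+}\|f-S\|_\circ\le\inf_{V\in\mathcal V}\|f-V\|_\circ .$$

*Proof.* Both sides are continuous in $f$. We may therefore truncate the integral defining $f$ and assume $f(x)=\int e^{-ax}d\sigma(a)$, where $\sigma$ has a positive density on a compact subinterval of $(0,\infty)$.

Let $V$ be the best approximant from $\mathcal V$. Since $f-V$ is orthogonal to this Chebyshev space, it has zeros $0<x_1<\dots<x_{2n}$. We use Krein's theorem [KS, Ch. II]: a Chebyshev system of $2n$ functions on a compact interval is integrated exactly, against a measure with positive density, by a rule with $n$ interior nodes and positive weights. Applied to the functions $a\mapsto e^{-ax_i}$, it gives $S(x)=\sum m_je^{-a_j^*x}\in\Sigma_n^+$ with $S(x_i)=f(x_i)$ for all $i$.

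Fix $x>0$ different from the $x_i$. Choose real $\lambda_i$ so that
$$k(a):=e^{-ax}-\sum_i\lambda_ie^{-ax_i}$$
has double zeros at the $a_j$. Define $k^*$ in the same way with the $a_j^*$. By Descartes' rule for exponential sums, $k$ and $k^*$ have no further real zeros, and their coefficients alternate in sign. Hence both are of one sign on $\mathbb R$, and this sign is the same, since it is determined by the position of $x$ among the $x_i$.

The double zeros of $k$ give $V(x)=\sum\lambda_iV(x_i)=\sum\lambda_if(x_i)$. Together with the exactness of the rule, this yields
$$f(x)-V(x)=\int k\,d\sigma,\qquad f(x)-S(x)=\int k\,d\sigma-\sum_jm_jk(a_j^*)=\int k^*d\sigma .$$
Thus $f(x)-S(x)$ lies between $0$ and $f(x)-V(x)$. ∎

Put $N(u):=\frac1{2\pi}\int_{-\infty}^u\xi$. Define $u_1<\dots<u_n$ by $N(u_j)=j-\frac12$, and let
$$a_j:=\frac{e^{u_j}}{4X},\qquad B(w):=\prod_{j=1}^n\tanh\frac{w-u_j}2 .$$
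The counting function of the $u_j$ is $N+\langle N\rangle$, where $\langle t\rangle:=\lfloor t+\frac12\rfloor-t$.

**Lemma 4.** *We have $|B|\le CXe^{-U}$ on $\mathbb R$, and $|B|=(1+o(1))\,|2\cos\pi N|\,e^{-U}$ on $J$.*

*Proof.* The function $\min(g,b)$ has total variation $2b$, and $\int(g-b)_+\le C/X$. Since $|\langle t\rangle|\le\frac12$ and $\xi\le CX$, we get
$$-\log|B(u)|\ge\sum_j\min(g(u-u_j),b)\ge U(u)-b-C .$$

Now let $u\in J$ be different from the $u_j$, and put $t_0:=N(u)$. Integration by parts gives
$$-\log|B(u)|-U(u)=\mathrm{p.v.}\!\int\frac{\langle N(v)\rangle}{\sinh(v-u)}\,dv .$$
The range $|v-u|>\sqrt R$ contributes $o(1)$. In the remaining range we have $\xi\ge cR$ and $|\xi'|\le C$. The substitution $t=N(v)$ turns the integrand into $\langle t\rangle k(t)$, where
$$k(t)=\frac1{N'(v)\sinh(v-u)}.$$
This function is monotone on each side of $t_0$, and $k(t)=(t-t_0)^{-1}+O(1/R)$ for $|t-t_0|\le b$. Since $\langle t\rangle$ has a bounded primitive, the range $|t-t_0|>b$ contributes $O(1/b)$, both for $k$ and for $(t-t_0)^{-1}$. Hence the integral differs by $o(1)$ from
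$$\mathrm{p.v.}\!\int_{\mathbb R}\frac{\langle t\rangle}{t-t_0}\,dt=\sum_{m\ge1}\frac{(-1)^m}m\cos2\pi mt_0=-\log|2\cos\pi t_0| .\qquad∎$$

*Proof of Proposition 1.* Define
$$A:=\tfrac1\pi\operatorname{sech}*(B^2\mu),\qquad\lambda(u):=b+2\sum_j\operatorname{sech}(u-u_j).$$

*Step 1.* We claim that
$$\int\lambda^{\nu-1}A^2du\le(4+o(1))T,\qquad\int e^{-u}A^2du\ \text{ is negligible}.\tag{4.1}$$
We have $\lambda=b+\frac1\pi\operatorname{sech}*\,\xi+O(1)$ and $\xi\le L_++Cb^2$. So $\lambda\le CX$ everywhere, and $\lambda\le(1+o(1))L$ on $J'$.

The function $(1+e^{-u/2})B^2\mu$ has negligible $L^2$ norm outside $J$. On $[-1,T+R]\setminus J$ this follows from (3.6) and Lemma 4. Elsewhere we use $|B|\le1$, together with $\mu\le e^{-X|u|}$ for $u<-1$ and $\mu\le e^{-\kappa(u-T)/2}$ for $u>T+R$. Since $e^{|u|/2}\operatorname{sech}u$ is integrable, Young's inequality shows that the corresponding part of $A$ has negligible norm with the same weight.

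On $J$, (3.5) and Lemma 4 give
$$B^2\mu\le(1+o(1))L^{-p}(2+2\cos2\pi N).$$
For any interval $I\subset J$, integration by parts shows that $\int_I\operatorname{sech}(u-v)\cos2\pi N(v)\,dv=O(1/R)$. In view of (3.1), the part of $A$ coming from $J$ is therefore at most $(2+o(1))L^{-p}$ on $J'$. It is also $O(e^{-\operatorname{dist}(u,J)})$ on $\mathbb R$. This proves (4.1).

*Step 2.* For $b^{-1/2}\le\tau\le b^{1/2}$, let $\Gamma_\tau$ be the positively oriented pair of curves
$$w=u\pm i(\pi/2-\theta),\qquad\theta=\tau/\lambda(u)\le b^{-1/2}.$$
Let $\phi$ be continuous with compact support in $(0,\infty)$, so that $F$ is bounded on closed substrips of $D$. Put
$$\mathcal RF:=\int_{\mathbb R}\frac{B(v)^2\mu(v)}{2\pi i}\int_{\Gamma_\tau}\frac{F(w)\,dw}{B(w)^2\sinh(w-v)}\,dv .$$
By the residue theorem, $\mathcal RF$ equals $\int F\mu\,du$ minus a real linear combination of the values $F(u_j)$, $F'(u_j)$. The coefficients do not depend on $F$ or $\tau$. They are finite because $B(v)^2$ cancels the poles of the residues at $v=u_j$. By (3.3), there is thus a fixed $V\in\mathcal V$ with
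$$\int(f-V)\phi\,dx=\varepsilon\,\mathcal RF.$$

On $\Gamma_\tau$ we have $|\sinh(w-v)|\ge\cos\theta\cosh(u-v)$. Since $|\lambda'|\le\lambda$, we also have $|dw|\le(1+\theta)\,du$. The convexity of $\operatorname{artanh}$ gives
$$|B(w)|^{-2}\le\exp(\lambda\operatorname{artanh}\sin\theta)=(1+o(1))e^\tau .$$
Consequently
$$|\mathcal RF|\le\frac{1+o(1)}2\,e^\tau\sum_\pm\int\big|F\big(u\pm i(\tfrac\pi2-\theta)\big)\big|\,A(u)\,du .$$
We average over $\tau$ with the weight $\tau^{\nu-2}e^{-2\tau}$, whose mass on our interval is $c_\nu+o(1)$, and pass to the variable $\theta$. This gives
$$|\mathcal RF|\le\frac{1+o(1)}{2c_\nu}\sum_\pm\iint|F|\,A\,\lambda^{\nu-1}e^{-\lambda\theta}\theta^{\nu-2}\,d\theta\,du ,$$
where $b^{-1/2}\le\lambda\theta\le b^{1/2}$ in the integral. As $\cos y=\sin\theta\sim\theta$, the Cauchy–Schwarz inequality and (3.2) yield
$$|\mathcal RF|^2\le(\pi+o(1))\,(\|\phi\|_\nu^*)^2\int\lambda^{\nu-1}A^2du .$$
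Using (3.2) with $k=1$ instead, together with $\theta^{-1}\le Cb^{1/2}X$ and $|z|^{-1}=4Xe^{-u}$, we get
$$|\mathcal RF|^2\le X^C(\|\phi\|_{\nu+1}^*)^2\int e^{-u}A^2du .$$
By duality and (4.1), $\|f-V\|_\nu^2\le(1+o(1))\Delta$ and $\|f-V\|_{\nu+1}^2=o(\Delta)$. Lemma 3 completes the proof. ∎

## 5. The lower estimate

Fix $K>0$, and let $S\in\Sigma_n$ satisfy
$$\|f-S\|_\nu^2\le K\Delta.\tag{5.1}$$
List its exponents as $a_1,\dots,a_n$ with multiplicities, adding arbitrary ones if necessary. We now write
$$B(w):=\prod_{j=1}^n\frac{z-a_j}{z+\bar a_j},\qquad Q(w):=B(w)\overline{B(\bar w)} .$$
Then $|Q|\le1$ in $D$ and $Q\ge0$ on $\mathbb R$. The next lemma does not use any relation between $X$ and $n$.

**Lemma 5.** *For large $X$, (5.1) implies $Q(u)\mu(u)\le X^2$ for all $u\ge0$.*

*Proof.* Take $F(w)=Q(w)e^{-(w-u)^2}$. By (3.2), the corresponding $\phi$ satisfies $\|\phi\|^*_\nu\le C$. The function $\Phi:=F\mu$ is nonnegative on $\mathbb R$, so (3.3) and (5.1) give $\|\Phi\|_{L^1(\mathbb R)}\le C\sqrt X$.

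On $\overline D$ we have $|\mu(w)|\le\exp(\frac\pi2L(\operatorname{Re}w))$. Hence the $L^1$ norm of $\Phi$ on each boundary line is at most $Ce^{\pi X/2}$. Shifting the path of integration, we see that the Fourier transform satisfies
$$|\widehat\Phi(t)|\le C\min\big(\sqrt X,\ e^{\pi(X-|t|)/2}\big).$$
Fourier inversion gives $\Phi(u)\le CX^{3/2}$. ∎

**Proposition 2.** *Under (5.1) there is a function $\phi$ with*
$$\|\phi\|_\nu^*\le1+o(1),\qquad\int(f-S)\phi\,dx\ge(1-o(1))\sqrt\Delta .$$
*If $\nu>2$, then in addition $\|\phi\|_{\nu-1}^*=o(1)$.*

*Proof.* Define
$$\gamma(w):=\frac{e^{-w^2/b^2}}{b\sqrt\pi},\qquad G(w):=\int_JL(v)^p\gamma(w-v)\,dv,\qquad F:=QG,$$
and let $\phi_0$ correspond to $F$. We shall prove
$$(\|\phi_0\|_\nu^*)^2\le(1+o(1))\,T/\pi,\qquad\int F\mu\,du\ge(2-o(1))\,T,\tag{5.2}$$
and that $\|\phi_0\|^*_{\nu-1}$ is negligible if $\nu>2$. By (3.3), $\phi:=\sqrt{\pi/T}\,\phi_0$ then has the required properties.

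We use the Poisson kernel of the strip $0<y<\pi/2$ for its lower edge,
$$P_y(t):=\frac1\pi\,\frac{\sin2y}{\cosh2t-\cos2y},\qquad\int P_y\,dt=1-\frac{2y}\pi .$$

*Step 1: the norms.* Let $u\in J'$. By Lemma 5 and (3.1),
$$\log Q(v)\le-(1-o(1))\tfrac\pi2L(u)\quad\text{for }|v-u|\le\sqrt R.$$
The range $|t|\le\sqrt R$ carries all but a fraction $o(1)$ of the mass of $P_y$, uniformly in $y$. Since $\log|Q|$ is subharmonic and nonpositive, we obtain
$$|Q(u+iy)|\le e^{-(1-o(1))\theta L(u)},\qquad\theta:=\pi/2-|y| .$$
In $D$ we have $|G(u+iy)|\le(1+o(1))G(u)$. On $J'$ we have $G\le(1+o(1))L^p$, and the $L^2$ norm of $G$ outside $J'$ is negligible. Finally,
$$\int_0^{\pi/2}e^{-2(1-o(1))\theta L}\sin^{\nu-2}\theta\,d\theta\sim c_\nu L^{1-\nu}.$$
So (3.2) gives the first inequality in (5.2). The $L^2$ norm of $e^{-u/2}G$ is at most $X^Ce^{Cb^2-R}$. By (3.2) with $k=-1$, it follows that $\|\phi_0\|_{\nu-1}^*$ is negligible when $\nu>2$.

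*Step 2: comparison of masses.* We open the half-line $u\ge0$ by the substitution $e^w=\cosh\zeta$, $\zeta\in D$. It covers the right half-plane twice. It turns $B$ and $Q$ into even functions $\tilde B$ and $\tilde Q$, where $\tilde B$ is a Blaschke product of $D$ with $2n$ zeros $\zeta_j$. From now on let
$$y:=X^{-1/3},\qquad\rho:=1-2y/\pi,\qquad\Psi(s):=-\log|\tilde Q(s+iy)|=-\log|\tilde B(s+iy)\tilde B(s-iy)| .$$
The Green function of $D$ with pole $\zeta_j$, integrated over the two lines $\operatorname{Im}\zeta=\pm y$, gives $2\pi(\frac\pi2-\max(y,|\operatorname{Im}\zeta_j|))\le\pi^2\rho$. Since $\Psi$ is even,
$$\int_0^\infty\Psi\,ds\le\pi^2n\rho.\tag{5.3}$$

Define
$$q(s):=\log\mu(\log\cosh s)-2\log X\quad\text{for }|s|\le T+\log2,$$
and $q(s):=0$ otherwise. Lemma 5 and $Q\le1$ give $-\log\tilde Q\ge q$ on $\mathbb R$. Hence the even function
$$\omega:=\Psi-P_y*q$$
is nonnegative. From $\log\cosh s=s-\log2+O(e^{-2s})$ for $s\ge0$ and $\int_0^\infty\operatorname{sech}=\pi/2$ we compute
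$$\int_0^\infty q\,ds=\frac\pi4XT-\frac\pi2(1-\log2)X-2T\log X+O(b).$$
The first two terms are exactly those in (3.4). Therefore (3.7) and (5.3) give
$$\int_0^\infty\omega\,ds\le pT(\log X-1)+2T\log X+o(X).\tag{5.4}$$

*Step 3: local means.* For $v\in J$ put
$$s_v:=v+\log2,\qquad W(v):=\int Q(u)\mu(u)\gamma(u-v)\,du.$$
We claim that, up to a negligible additive term,
$$W(v)\ge(2-o(1))\,X^2\exp\big(-(\gamma*\omega)(s_v)\big).\tag{5.5}$$
Consider the analytic function
$$h(\zeta):=\tilde B(\zeta)\exp\left(\tfrac\pi4L(\zeta-\log2)\right)\gamma(\zeta-s_v)^{1/2}.$$
By Plancherel's theorem, for $0\le t\le\pi/2$,
$$M(t):=\frac12\sum_\pm\int|h(s\pm it)|^2ds=\frac1{2\pi}\int|\widehat h(k)|^2\cosh(2tk)\,dk .$$
The ratio $\cosh(yk)/\cosh(\pi k/2)$ decreases for $k>0$. Treating $2|k|\le\Omega$ and $2|k|>\Omega$ separately, we get for every $\Omega>0$
$$\frac{M(y)}{\cosh y\Omega}\le M(0)+\frac{M(\pi/2)}{\cosh(\pi\Omega/2)}.\tag{5.6}$$

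Take $\Omega:=L(v)+b^3$. Since $M(\pi/2)\le C\exp(\frac\pi2L(v)+Cb^2)$, the last term in (5.6) is negligible. Since $y\Omega\to\infty$ and $yb^3\to0$, we have
$$1/\cosh y\Omega=(2+o(1))e^{-yL(v)}.$$

In the integral $M(0)$, the range $|s-s_v|>R$ contributes at most $\exp(CX-R^2/(2b^2))$, which is negligible. In the remaining range $s\ge R$, and the substitution $u=\log\cosh s=s-\log2+O(e^{-2R})$ shows that the contribution is at most $(1+o(1))W(v)$.

For $M(y)$, the inequality between arithmetic and geometric means and Jensen's inequality give
$$M(y)\ge\int|h(s+iy)h(s-iy)|\,ds\ge\exp\left(\tfrac\pi2L(v)-(\gamma*\Psi)(s_v)\right).$$
The kernel $\gamma*P_y$ is even and has mass $\rho$. Its mass and first absolute moment outside $[-R,R]$ are negligible. Also $q=O(X)$, and $q$ is affine up to $o(1)$ within distance $R$ of $s_v$. Hence
$$(\gamma*\Psi)(s_v)=(\gamma*\omega)(s_v)+\rho\left(\tfrac\pi2L(v)-2\log X\right)+o(1).$$
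We insert these estimates into (5.6). The terms with $L(v)$ cancel, and $X^{2\rho}\sim X^2$. This proves (5.5).

*Step 4: conclusion.* The function $\omega$ is even and nonnegative, and $J+\log 2$ is disjoint from its reflection in $0$. Therefore
$$\int_J(\gamma*\omega)(s_v)\,dv\le\int_0^\infty\omega\,ds.$$
Moreover, $\int_J\log L\,dv=T(\log X-1)+O(Rb)$ and $|J|=T-4R$. By (5.4),
$$\int_J\big(p\log L(v)+2\log X-(\gamma*\omega)(s_v)\big)\,dv\ge-o(X).$$
Now (5.5) and Jensen's inequality on $J$ yield
$$\int F\mu\,du=\int_JL^pW\,dv\ge(2-o(1))\,T .\qquad∎$$

## 6. Proofs of Theorems 1–3

*Proof of Theorem 2.* Proposition 1 gives the upper bound $(1+o(1))\Delta$ within $\Sigma_n^+$. Proposition 2 with $K=1$ gives the lower bound $(1-o(1))\Delta$ within $\Sigma_n$. The assertion follows from (3.8). ∎

*Proof of Theorem 1.* Take $\beta=\frac12$ and $\nu=\frac d2+1>2$, so that $\kappa=\frac d2$. The formula $S=-2\sqrt\pi\,S_0'$ defines a bijection $S_0\mapsto S$ of $\Sigma_n$, and also of $\Sigma_n^+$. For $\varphi(r)=S_0(r^2)$ and $h:=e^{-r}-\varphi$ we have
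$$h'+h=-(\varphi'+\varphi),\qquad h'(r)=-\frac r{\sqrt\pi}(f-S)(r^2),$$
$$2\pi\|h'\|^2=\|f-S\|_\nu^2,\qquad2\pi\|rh'\|^2=\|f-S\|_{\nu+1}^2 .$$

Integration by parts gives $\|h'+h\|^2\le\|h'\|^2+\|h\|^2$, and Hardy's inequality gives $\|h\|\le\frac2d\|rh'\|$. With $S$ from Proposition 1, the quotient in (1.2) is therefore at most
$$(1+o(1))\frac{\Delta}{2\pi\|e^{-r}\|^2}.\tag{6.1}$$

Conversely, suppose that the quotient in (1.2) has a value $\mathcal Q=O(\Delta)$. The next eigenvalue of $H$ with angular momentum $l$ is $e_{l+1}>e_l$. Hence
$$\|\psi\|\le C\|\psi'+\psi\|\quad\text{for }\psi\perp e^{-r}.$$
In particular $\varphi$ is not orthogonal to $e^{-r}$, and we may normalize it so that $h\perp e^{-r}$. Then $\|h'+h\|^2=\mathcal Q(\|e^{-r}\|^2+\|h\|^2)$. Using Hardy's inequality $\|h/r\|\le\frac2{d-2}\|h'\|$, we obtain
$$\|h'+h\|^2\sim\mathcal Q\|e^{-r}\|^2,\qquad\|h'\|^2+\|h/r\|^2\le C\mathcal Q.\tag{6.2}$$
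Thus (5.1) holds for some $K$. Define $k(r^2):=\sqrt\pi\,h(r)/r$. Then
$$\|f-S-k\|_\nu^2=2\pi\|h'+h\|^2,\qquad\|k\|_{\nu-1}^2=2\pi\|h/r\|^2=O(\Delta).$$
With $\phi$ from Proposition 2,
$$(1+o(1))\|f-S-k\|_\nu\ge\int(f-S)\phi\,dx-\|k\|_{\nu-1}\|\phi\|_{\nu-1}^*\ge(1-o(1))\sqrt\Delta .$$
So (6.1) is also a lower bound for $\mathcal Q$. Since $\|e^{-r}\|^2=2^{-d}(d-1)!$, formula (3.8) gives (2.1). ∎

*Proof of Theorem 3.* Put $u_j:=\log(4Xa_j)$. Suppose that (5.1) holds and that $n=O(XT)$. Lemma 5 says that
$$2\sum_jg(u-u_j)\ge\log\mu(u)-2\log X\quad\text{for }u\ge0.$$
Integrate this against $\chi(u/T)$, where $\chi\ge0$ is continuous with compact support in $(0,1)$. The left-hand side becomes $\pi^2\sum\chi(u_j/T)+o(n)$. Hence
$$\liminf\frac{2\pi}{XT}\sum_j\chi(u_j/T)\ge\int_0^1(1-t)\chi(t)\,dt.\tag{6.3}$$

(a) Under (3.7) we have $XT/(2\pi)\sim2n$ and $T\sim2\pi\sqrt{n/\kappa}$. By (6.3), every vague limit of the normalized counting measures dominates the probability measure $2(1-t)\,dt$. It therefore equals this measure.

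(b) Suppose that $\|f-S_n\|_\nu^2\le e^{-\pi\vartheta\sqrt{2\kappa n}}$ along a subsequence, with $\vartheta>1$. Choose $X:=\vartheta\sqrt{2\kappa n}$. Then (5.1) holds and $XT/(2\pi)=\vartheta^2n$.

Fix a small $\alpha>0$. By (6.3), the interval $[0,\alpha T]$ eventually contains at least $\alpha(1-\alpha)\vartheta^2n$ of the $u_j$, and $[(1-\alpha)T,T]$ contains at least one. The $u_j$ are equally spaced, so
$$n\ge(1-o(1))(1-\alpha)(1-2\alpha)\vartheta^2n.$$
For small $\alpha$ this is a contradiction.

Finally, the derivation of (6.2) applies whenever $\mathcal Q$ is small. It gives $\|f-S\|_\nu^2\le C\mathcal Q$ for a sum $S$ with the same exponents as $\varphi$. Since $E_n(l)\asymp\delta_n$, both statements carry over to (1.2). ∎
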